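\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Cyclic vectors and a Korenblum--Roberts theorem for the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weak-star cyclic vectors of the shift on the Bloch space. A zero-free Bloch function is cyclic if and only if its geometric means satisfy a Jensen inequality along certain closed null sets, defined by a real-variable entropy condition adapted to the function. The same sets determine the invariant subspace generated by any inner function. This gives the Bloch space counterpart of the Korenblum--Roberts theorem, a problem which goes back to work of Anderson, Brown, Fern\'andez and Shields from 1991 and was left open by Limani and Nicolau. We give two applications. First, we identify the closure of the functions with area-integrable derivative in every model space in $H^1$. Secondly, we show that for logarithmically smooth singular measures, cyclicity is decided by a classical entropy condition.
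\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted polynomial approximation in the Bloch space}
The Bloch space $\B$ consists of the holomorphic functions $f$ in the unit disc $\D$ for which $(1-|z|)|f'(z)|$ is bounded. In the Cauchy pairing it is the dual of the space $W^1_a$ of holomorphic functions with area-integrable derivative, and $W^1_a$ is the dual of the little Bloch space $\B_0$, see \cite{ACP}. We write $[f]$ for the weak-star closure in $\B$ of the polynomial multiples of $f$, and call $f$ \emph{cyclic} if $[f]=\B$. For $f\in\B_0$, this means that $p_nf\to1$ in norm for some polynomials $p_n$.

This paper answers two questions. \emph{Which Bloch functions are cyclic? If $\Theta$ is inner, which part of $\Theta$ divides every bounded function in $[\Theta]$?} By duality, the second question asks how many functions from $W^1_a$ a model space contains.

\subsection{Notions and general framework}
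Let $m$ be normalized Lebesgue measure on $\T$, and put $|I|=m(I)$. Arcs are open unless stated otherwise, and the circle minus a point is an arc. The \emph{gaps} of a non-empty closed set $K\subset\T$ are the components of $\T\setminus K$. Inner functions are written $BS_\mu$, where $B$ is a Blaschke product and $S_\mu$ is the singular inner function with measure $\mu$.

Let $\F$ be the class of products $hf$, where $h\in H^\infty\setminus\{0\}$ and $f\in\B$ is zero-free. For $F\in\F$ and an arc $I$, put $Q_I=\{r\zeta:\zeta\in I,\ e^{-2\pi|I|}\le r\le1\}$ and
\[
\sigma_F(I)=\lim_{r\to1-}\int_I\log|F(r\zeta)|\,dm(\zeta)-\sum_{a\in Q_I\cap\D,\ F(a)=0}\log\frac1{|a|},
\qquad M_F(I)=\exp\frac{\sigma_F(I)}{|I|},
\]
where zeros are counted with multiplicity. For the factor $h$, the limit exists by the canonical factorization. For $f$, it exists by a theorem of Hayman and Korenblum \cite{HK}: if $u$ is harmonic and $u(z)\le k(|z|)$, where $k$ is positive and increasing with $\int_0^1\sqrt{k(r)/(1-r)}\,dr<\infty$, then $\int_Iu(r\zeta)\,dm$ converges as $r\to1-$ for every arc $I$.

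For zero-free $F$, the function $\sigma_F$ is Korenblum's premeasure \cite{K1} and $M_F(I)$ is the geometric mean of $|F|$ over $I$. For example, $\sigma_{S_\mu}(I)=-\mu(I)$, with atoms at the end-points counted half.

\subsection{Background}
A closed null set is a Beurling--Carleson set if its gaps satisfy $\sum_J|J|\log(1/|J|)<\infty$. The model for our results is the following theorem from \cite{K3,R}.

\begin{thm}[Korenblum, Roberts]
Let $\mu_0$ be the largest part of $\mu$ carried by countably many Beurling--Carleson sets. In the Bergman space $L^p_a(\D)$, $1\le p<\infty$, the bounded functions in the closure of the polynomial multiples of $BS_\mu$ are exactly those in $BS_{\mu_0}H^\infty$. In particular, $S_\mu$ is cyclic there if and only if $\mu_0=0$.
\end{thm}

In the Bloch space, Brown and Shields \cite{BS} proved that outer functions are cyclic. Anderson, Fern\'andez and Shields \cite{AFS} constructed a cyclic singular inner function, using a measure whose first and second differences are both very small.

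The closest earlier work is that of Limani and Nicolau \cite{LN}. They showed that every singular inner function splits into a cyclic factor and a factor $\theta$ with the \emph{permanence property} $[\theta]\cap H^\infty=\theta H^\infty$, and they gave sufficient conditions for each behaviour. They also showed that the Bergman space picture breaks down. No bound on the modulus of continuity of $\mu$ forces $S_\mu$ to be cyclic, every closed null set supports a measure with the permanence property, and an invertible Bloch function need not be cyclic. They left a geometric description open, and expected it to be very difficult.

The problem also arises in Limani's study \cite{L} of simultaneous approximation in the Bloch space, which continues work of Khrushchev \cite{Kh}. There, de Branges--Rovnyak spaces without non-trivial functions from $W^1_a$ are constructed for outer symbols, while the case of inner symbols leads to cyclicity in $\B$.

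\section{Main results}

\subsection{Barriers and cyclic vectors}
A \emph{ladder} over an arc $J$ is a finite family $\Lambda=\{I_1,\dots,I_N\}$ of arcs with
\[
|I_1|\ge|J|,\qquad |I_{n+1}|\ge2|I_n|,\qquad \dist(I_n,J)\le|I_n|.
\]
If $\Psi$ is a positive function on arcs, its \emph{drop} along $\Lambda$ is
\[
D(\Psi;J,\Lambda)=\sum_{I\in\Lambda}\frac{|J|}{|I|}\log\frac{\Psi(J)}{\Psi(I)}.
\]

\begin{definition}\label{def:barrier}
Let $f\in\F$. A non-empty closed null set $K\subset\T$ is a \emph{barrier} for $f$ if there is a real $g\in L^1(\T)$, equal to a constant $g_J$ on each gap $J$, such that
\[
\Psi(I)=M_f(I)\exp\Big(\frac1{|I|}\int_Ig\,dm\Big)
\]
has the following properties.
\begin{enumerate}
\item[(i)] $g_J\to+\infty$ and $\Psi(J)\to\infty$ as $|J|\to0$.
\item[(ii)] All but finitely many gaps $J$ have a ladder $\Lambda$, made of arcs with end-points in $K$, such that $D(\Psi;J,\Lambda)\ge1/\Psi(J)$.
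\end{enumerate}
\end{definition}

The simplest ladder consists of one adjacent arc $J'$ with $|J'|=|J|$. The inequality in (ii) then holds as soon as $\Psi(J)\ge\Psi(J')+1$. So along a barrier, some outer multiple of $f$ jumps at every gap by as much as a Bloch function can.

Suppose that $f=S_\mu$, where $\mu$ has no atoms, and put $\lambda_J=\log\Psi(J)$. Then $K$ is a barrier exactly when there are numbers $\lambda_J\to+\infty$ with $\sum_J|J|\lambda_J<\infty$ such that all but finitely many gaps $J$ have a ladder, with end-points in $K$, for which
\[
\sum_{I\in\Lambda}\frac{|J|}{|I|^2}\Big(\mu(K\cap I)+\sum_{L\subset I}|L|(\lambda_J-\lambda_L)\Big)\ge e^{-\lambda_J}.
\]
The inner sum runs over gaps $L$. The numbers $\lambda_J$ take over the role of $\log(1/|J|)$ in the Beurling--Carleson entropy.

A cyclic function has no zeros, so the following theorem describes all cyclic vectors.

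\begin{thm}\label{thm:cyclic}
A zero-free function $f\in\B$ is cyclic if and only if, for every barrier $K$ for $f$,
\begin{equation}\label{eq:jensen}
\log|f(0)|\ \ge\sum_{J\ \mathrm{gap\ of}\ K}|J|\log M_f(J).
\end{equation}
\end{thm}

The series has a sum in $(-\infty,+\infty]$, since $\log M_f(J)\ge-g_J$ for all but finitely many gaps. No assumption is made on $f$ beyond the absence of zeros. In particular, $f$ need not have bounded characteristic. For $f\in\B_0$, the theorem characterizes cyclicity in the norm of $\B_0$.

\subsection{Subspaces generated by inner functions}
Let $\Theta=BS_\mu$ be inner. Among the countable unions of barriers for $\Theta$, choose one of maximal $\mu$-measure. Let $\mu_P$ be the restriction of $\mu$ to this union.

\begin{thm}\label{thm:inner}
With $\theta=BS_{\mu_P}$, we have
\[
[\Theta]=[\theta],\qquad [\Theta]\cap H^\infty=\theta H^\infty.
\]
In particular, $S_\mu$ is cyclic if and only if $\mu$ vanishes on every barrier for $S_\mu$. Moreover, $\Theta$ has the permanence property if and only if $\mu$ is carried by countably many barriers for $\Theta$.
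\end{thm}

The dependence of the sets on the function cannot be removed. In contrast with the Bergman spaces, even the zeros affect which singular mass survives.

\begin{cor}\label{cor:blaschke}
For every singular inner function $S_\mu$, cyclic or not, there is a Blaschke product $B$ such that $BS_\mu$ has the permanence property.
\end{cor}

\subsection{Model spaces and smooth measures}
Since $W^1_a\subset H^1$, the natural model space here is $K^1_\Theta=H^1\cap\Theta\overline{zH^1}$.

\begin{cor}\label{cor:model}
For every inner function $\Theta$, the closure of $K^1_\Theta\cap W^1_a$ in $H^1$ is $K^1_\theta$, where $\theta=BS_{\mu_P}$.
\end{cor}

For measures with a little smoothness, barriers can be replaced by a fixed class of sets.

\begin{cor}\label{cor:smooth}
Let $c>0$ and let $\mu$ be a singular measure such that
\[
|\mu(I)-\mu(I')|\le C|I|\log^{-c}(e/|I|)
\]
for all adjacent arcs $I,I'$ of equal length. Then $S_\mu$ is cyclic if and only if $\mu(K)=0$ for every closed null set $K$ whose gaps satisfy
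\begin{equation}\label{eq:loglog}
\sum_J|J|\log\log\frac e{|J|}<\infty.
\end{equation}
If $c\ge1/2$, then $S_\mu$ is always cyclic.
\end{cor}

The necessity of the condition is due to Limani and Nicolau. The last statement removes the hypothesis on first differences from the theorem in \cite{AFS}. Dayan and Seco \cite{DS} did this in the Besov-type spaces $D^p_{p-1}$, $2<p<\infty$, and the Bloch space is the end-point $p=\infty$ of that scale.

\subsection{Organization and notations}
In Section \ref{sec:means} we estimate the drops of Bloch functions. In Section \ref{sec:max} we deduce a maximum principle on barriers, which gives the obstructions to approximation. In Section \ref{sec:constr} we solve a dyadic extremal problem, which produces a barrier and an approximating function at the same time. The two theorems are completed in Section \ref{sec:end}, and the corollaries are proved in Section \ref{sec:appl}.

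Several ideas come from earlier work. Bishop \cite{Bi} described bounded little Bloch functions by the masses of Carleson boxes, and Lemmas \ref{lem:drop} and \ref{lem:grad} are relatives of \cite[Theorem 1.8]{LN}. Random translation of the dyadic grid goes back to Garnett and Jones \cite{GJ}. Good and bad scales are modelled on Nazarov, Treil and Volberg \cite{NTV}. The dilation argument in Lemma \ref{lem:limit} follows \cite{BS}.

From now on we use the map $z\mapsto e^{2\pi iz}$ to regard functions in $\D$ as $1$-periodic functions in the upper half-plane. The value at the origin becomes $F(\infty)$. We write $z=x+iy$ and $a=\xi+i\eta$, and $\rho$ is the hyperbolic distance. Arcs become intervals, $Q_I=I\times[0,|I|]$, and a zero $a\in Q_I$ contributes $-2\pi\eta$ to $\sigma_F(I)$. We use the same definitions for intervals longer than $1$. The midpoint of the top side of $Q_I$ is $z_I$.

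We put $F_\varepsilon(z)=F(z+i\varepsilon)$, and note that $\sigma_{F_\varepsilon}(I)\to\sigma_F(I)$ as $\varepsilon\to0$. If $I$ is divided into finitely many intervals $L$, then
\begin{equation}\label{eq:subadd}
\sigma_F(I)\le\sum_L\sigma_F(L).
\end{equation}
The letter $C$ denotes constants which may change from line to line, and $A\lesssim A'$ means $A\le CA'$.

\section{Geometric means of Bloch functions}\label{sec:means}

\subsection{Weights}
To handle the weak-star topology, we use norms slightly weaker than the Bloch norm. A \emph{weight} is a non-increasing function $\omega:(0,\infty)\to[1,\infty)$ with $\omega=1$ on $[1/2,\infty)$ and $\omega(y^2)\le2\omega(y)$. Iteration gives
\begin{equation}\label{eq:weight}
\omega(2^{-i}y)\le2(1+i)\,\omega(y),\qquad i\ge0.
\end{equation}
Every finite measure on $(0,\infty)$ integrates some unbounded weight. Indeed, take $\omega(y)=1+\#\{k:y<y_k\}$, where $y_1\le1/2$ and $y_{k+1}\le y_k^2$, and let $y_k$ decrease fast enough.

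Put $\|F\|_\omega=\sup y|F'(z)|/\omega(y)$. For $\omega\equiv1$ this is equivalent to the Bloch seminorm. Clearly $\|F_\varepsilon\|_\omega\le\|F\|_\omega$, and integration along geodesics gives
\begin{equation}\label{eq:growth}
|F(a)-F(z)|\le C\|F\|_\omega\,\omega(y)\,(1+\rho(z,a))^2.
\end{equation}
We call $F\in\F$ \emph{$\kappa$-normalized} if $\|F\|_\omega\le1$ and $|F(\infty)|\ge\kappa>0$. In that case $|F(a)-F(\infty)|\lesssim\log^2(e+1/\eta)$, so Jensen's inequality yields
\begin{equation}\label{eq:L1}
\int_0^1\big|\log|F(\xi+i\eta)/F(\infty)|\big|\,d\xi\le C_\kappa\log(e+1/\eta).
\end{equation}

\subsection{An upper estimate}

\begin{lemma}\label{lem:upper}
If $F$ is $\kappa$-normalized, then $M_F(I)\le|F(z_I)|+C_\kappa\,\omega(|I|)$ for every interval $I$.
\end{lemma}

\begin{proof}
By passing to $F_\varepsilon$, we may assume that $F$ is holomorphic across $\R$. Put $u=\log|F|$. Let $\phi$ be the fourfold convolution of $1_{[-1/2,1/2]}$ with itself. It is supported in $[-2,2]$, its integer translates sum to $1$, and $\phi''$ is Lipschitz. The functions $\phi_z(\xi)=y^{-1}\phi((\xi-x)/y)$ satisfy
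\begin{equation}\label{eq:refine}
\phi_z=\sum_{k=-2}^2p_k\phi_{z_k},\qquad p_k=\frac1{16}\binom4{k+2},\qquad z_k=x+\frac{ky}2+\frac{iy}2.
\end{equation}
Fix a smooth non-increasing function $\chi$ which equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Put $H_z(a)=\eta\,\chi(\eta/y)\phi_z(\xi)$. By Green's formula,
\[
s(z):=\int_\R\phi_zu\,d\xi-2\pi\sum_{F(a)=0,\ \eta>0}H_z(a)=-\int_{\eta>0}u\,\Delta H_z\,dA.
\]
The function $-\Delta H_z$, extended by zero to $\eta<0$, has integral $1$. It is bounded by $Cy^{-2}$ and has Lipschitz constant at most $Cy^{-3}$. We first show that
\begin{equation}\label{eq:bump}
e^{s(z)}\le|F(z)|+C_\kappa\,\omega(y).
\end{equation}

\proofpart{1}{The case $|F(z)|\ge\omega(y)$.}
Put $\delta=\omega(y)/|F(z)|\le1$ and $v=u-u(z)$. By \eqref{eq:growth}, $v^+(a)\lesssim\delta(1+\rho(z,a))^2$. For $\eta<y/2$, the Poisson integral at $z$ of $v$ over the line at height $\eta$ is non-negative, by subharmonicity. Hence that of $|v|$ is at most twice that of $v^+$, which gives
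\[
\int_{|\xi-x|\le2y}|v(\xi+i\eta)|\,d\xi\lesssim\delta y\log^2(y/\eta).
\]
Thus $s(z)\le u(z)+C\delta$, and \eqref{eq:bump} holds with an absolute constant.

\proofpart{2}{The case $\omega\equiv1$ and $|F(z)|<1$.}
Since $H_z\ge\sum p_kH_{z_k}$, we have $s(z)\le\sum p_ks(z_k)$. Apply this inequality repeatedly, stopping at any point where $|F|\ge1$. At a stopping point $|F|\le C$, so $s\le C$ by Step 1. After sufficiently many steps, the remaining points satisfy $s\le\log2$, because $F$ is uniformly continuous. Hence $s(z)\le C$, again with an absolute constant.

\proofpart{3}{General weights.}
Suppose that $|F(z)|<\omega(y)$, and put $\varepsilon=\min\{y,1/2\}^4$. Then $\eta|F_\varepsilon'(a)|\le4\omega(y)$ everywhere, and $|F_\varepsilon(z)|\le2\omega(y)$. Let $s_\varepsilon$ be the function $s$ formed with $F_\varepsilon$. Steps 1 and 2, applied to $F_\varepsilon/(4\omega(y))$ with the weight $1$, give $e^{s_\varepsilon(z)}\le C\omega(y)$. By \eqref{eq:L1},
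\[
|s_\varepsilon(z)-s(z)|\le\int|u(a)-u(\infty)|\,|\Delta H_z(a-i\varepsilon)-\Delta H_z(a)|\,dA(a)\le C_\kappa\varepsilon y^{-3}(1+y)^2\le C_\kappa.
\]
This proves \eqref{eq:bump}.

\proofpart{4}{Passing to intervals.}
We may assume that $I=(0,l)$. The sums $S_k(\xi)=\sum_{n=2}^{2^k-2}\phi(2^k\xi/l-n)$ tend to $1_I$, and $S_1=0$. By \eqref{eq:refine}, $S_{k+1}-S_k$ is a combination, with coefficients in $[0,1]$, of boundedly many terms of $S_{k+1}$. Hence
\[
1_I=l\sum_\nu\alpha_\nu\phi_{z_\nu},\qquad\sum_\nu\alpha_\nu=1,\qquad0\le\alpha_\nu\le\frac{\Im z_\nu}l,
\]
where the points $z_\nu$ lie in $Q_I$, with boundedly many at each height $2^{-k}l$. Since $l\sum\alpha_\nu H_{z_\nu}\le\eta1_{Q_I}$, we have $\log M_F(I)\le\sum\alpha_\nu s(z_\nu)$. Therefore $M_F(I)\le\sum\alpha_\nu e^{s(z_\nu)}$. The lemma now follows from \eqref{eq:bump}, \eqref{eq:growth} and \eqref{eq:weight}.
\end{proof}

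\subsection{Dyadic expansion of the Poisson kernel}
For $t\in[0,1)$, the intervals $t+2^n(k,k+1)$ with $n,k\in\mathbb Z$ form a dyadic grid. Let $J^{(j)}$ be the $j$-th ancestor of $J$, and put $\hat J=J^{(1)}$. Let $\N_j(J)$ consist of $J^{(j)}$ and its two neighbours of the same length. A dyadic interval $L$ has \emph{type} $(j,i)$ relative to $J$ if $j\ge0$ is the least integer such that $L$ is contained in a member of $\N_j(J)$, and $|L|=2^{j-i}|J|$. There are at most $3\cdot2^i$ intervals of type $(j,i)$.

Put
\[
P_z(a)=\frac y{\pi|z-\bar a|^2},\qquad \pi_z(L)=\frac{y|L|^2}{|z-\bar z_L|^3}.
\]
If $\rho(z,z_J)\le C$ and $L$ has type $(j,i)$, then $|z-\bar z_L|\gtrsim2^jy$. Consequently,
\begin{equation}\label{eq:type}
\pi_z(L)\lesssim2^{-j}4^{-i},\qquad\rho(z,z_L)\lesssim1+i+j.
\end{equation}
The Green function is
\begin{equation}\label{eq:green}
\mathcal G(z,a)=-\frac12\log\Big(1-\frac{4y\eta}{|z-\bar a|^2}\Big)\ge2\pi\eta P_z(a).
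\end{equation}

Let $0\le\Gamma\le P_z$ on the closed half-plane, with $\Gamma$ continuous at almost every real point. Define
\[
c_L(\Gamma)=\inf_{Q_L}\Gamma-\inf_{Q_{\hat L}}\Gamma\ge0.
\]
By telescoping,
\begin{equation}\label{eq:expand}
\sum_Lc_L(\Gamma)1_{Q_L}\le\Gamma,\qquad\text{with equality a.e.\ on }\R.
\end{equation}
If $|z-\bar z_L|\le10|L|$, then $|L|c_L(\Gamma)\le|L|P_z(z_L)\lesssim\pi_z(L)$. Otherwise, the oscillation of $P_z$ on $Q_{\hat L}$ is at most $C\pi_z(L)/|L|$. In particular,
\begin{equation}\label{eq:cL}
|L|c_L(P_z)\lesssim\pi_z(L),\qquad\sum_L|L|c_L(P_z)=1.
\end{equation}

\subsection{The drop of a Bloch function}

\begin{lemma}\label{lem:drop}
If $F$ is $\kappa$-normalized and $\Lambda$ is a ladder over $J$, then
\[
M_F(J)\min\{1,D(M_F;J,\Lambda)\}\le C_\kappa\,\omega(|J|).
\]
\end{lemma}

\begin{proof}
Again we may assume that $F$ is holomorphic across $\R$. Put $z=z_J$, so that $y=|J|$, and let $u=\log|F|$. By Lemma \ref{lem:upper}, we may assume that $\delta=\omega(y)/|F(z)|\le1$. Consider the measure
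\[
d\tau=(u(z)-u)\,d\xi+\sum_{F(a)=0,\ \eta>0}2\pi\eta\,\delta_a,
\]
which is positive off $\R$. The Poisson--Jensen formula and \eqref{eq:green} give $\int P_z\,d\tau\le0$. By Lemma \ref{lem:upper} and \eqref{eq:growth}, every interval $L$ satisfies
\begin{equation}\label{eq:tau}
\tau(Q_L)=|L|\log\frac{|F(z)|}{M_F(L)}\ge-C_\kappa\delta|L|(1+\rho(z,z_L))^2.
\end{equation}

Represent the arcs $I\in\Lambda$ by intervals with $\dist(I,J)\le|I|$. Then $|z-\bar a|\le5|I|$ on $Q_I$. Since the lengths $|I|$ grow geometrically,
\[
\Gamma:=P_z-\frac1{200}\sum_{I\in\Lambda}\frac y{|I|^2}1_{Q_I}\ge0.
\]
We claim that
\begin{equation}\label{eq:moment}
\sum_L|L|c_L(\Gamma)(1+\rho(z,z_L))^2\le C.
\end{equation}
We have $|L|c_L(\Gamma)\lesssim\pi_z(L)$, apart from an additional term $y|L|/|I|^2$ for each $I\in\Lambda$ such that $1_{Q_I}$ is non-constant on $Q_{\hat L}$ and $|z-\bar z_L|>10|L|$. The terms $\pi_z(L)$ are handled by \eqref{eq:type}. For a given $I$, the additional terms occur only when $|L|\le|I|$, and for at most four intervals $L$ of each length. Their contribution to \eqref{eq:moment} is therefore at most $C(y/|I|)\log^2(e|I|/y)$. This is summable over the ladder, which proves the claim.

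By \eqref{eq:expand}, \eqref{eq:tau} and \eqref{eq:moment},
\[
\int\Gamma\,d\tau\ge\sum_Lc_L(\Gamma)\tau(Q_L)\ge-C_\kappa\delta.
\]
As $\int P_z\,d\tau\le0$, we obtain
\[
\sum_{I\in\Lambda}\frac{|J|}{|I|}\log\frac{|F(z)|}{M_F(I)}\le C_\kappa\delta.
\]
Finally, $M_F(J)\le(1+C_\kappa\delta)|F(z)|$ and $\sum_\Lambda|J|/|I|\le2$. Hence $D(M_F;J,\Lambda)\le C_\kappa\delta$, and the lemma follows.
\end{proof}

\section{A maximum principle on barriers}\label{sec:max}

In this section $f\in\F\cap\B$ with $f(\infty)\ne0$, and $K$ is a barrier for $f$, with $g$ and $\Psi$ as in Definition \ref{def:barrier}. The letters $J$ and $L$ denote gaps, unless stated otherwise. If $p$ is holomorphic near $\overline\D$ and $I$ has its end-points in $K$, then, since $K$ is null,
\begin{equation}\label{eq:psub}
\sigma_p(I)\le\sum_{J\subset I}\sigma_p(J),\qquad\log|p(\infty)|\le\sum_J\sigma_p(J).
\end{equation}

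\subsection{The principle}

\begin{prop}\label{prop:max}
There are numbers $W(J,L)\ge0$ with $\sum_LW(J,L)\le1$ which have the following property. Let $\omega$ be a weight and let $p$ be holomorphic near $\overline\D$. If $F=pf$ is $\kappa$-normalized and $|F(\infty)|\le1/\kappa$, then
\[
\exp\Big(\frac{\sigma_p(J)}{|J|}-g_J\Big)\le C\sum_LW(J,L)\,\omega(|L|)
\]
for every gap $J$, where $C$ does not depend on $p$ or $J$.
\end{prop}

\begin{proof}
Put $v=M_F/\Psi$, so that the left-hand side is $v(J)$. Call a gap exceptional if $\Psi(J)<1$ or if (ii) in Definition \ref{def:barrier} fails for it. There are finitely many exceptional gaps. For these, $v(J)\le C\omega(|J|)$ by Lemma \ref{lem:upper} and \eqref{eq:growth}, and we put $q_J=0$.

For any other gap, fix a ladder $\Lambda$ as in (ii). Put $q_J=\exp(-1/(2\Psi(J)))$, and note that $1-q_J\ge1/(4\Psi(J))$. The numbers $\alpha_I=|J|/(2|I|)$, $I\in\Lambda$, have sum at most $1$. Let
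\[
v^*(J)=v(J)^{1-\sum\alpha_I}\prod_{I\in\Lambda}v(I)^{\alpha_I}.
\]
Write $D_F$ and $D_\Psi$ for the drops of $M_F$ and $\Psi$ along $\Lambda$. Then
\[
v(J)e^{-D_F/2}=v^*(J)e^{-D_\Psi/2}\le q_Jv^*(J),
\]
while Lemma \ref{lem:drop} gives
\[
v(J)(1-e^{-D_F/2})\le\frac{C\omega(|J|)}{\Psi(J)}\le4C(1-q_J)\omega(|J|).
\]
By \eqref{eq:psub} and the inequality between the arithmetic and geometric means, $v^*(J)$ is at most a convex combination of the numbers $v(L)$. Its coefficients depend only on $J$, $K$ and $\Lambda$. Thus there is a non-negative matrix $T$, independent of $p$ and $\omega$, with row sums $q_J$ and
\begin{equation}\label{eq:chain}
v(J)\le\sum_LT(J,L)v(L)+C(1-q_J)\omega(|J|).
\end{equation}

Put $W(J,L)=\sum_{n\ge0}T^n(J,L)(1-q_L)$. Since $\sum_{n<N}T^n(1-q)=1-T^N1\le1$, the row sums of $W$ are at most $1$. In particular, $T^n(J,L)\to0$ for each pair $J,L$. Moreover, $v(L)\le\|p\|_\infty e^{-g_L}\to0$ as $|L|\to0$. Hence $T^nv\to0$ pointwise, and iterating \eqref{eq:chain} proves the proposition.
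\end{proof}

\begin{cor}\label{cor:control}
Let $F\in[f]$ with $F(\infty)\ne0$. There are a weight $\omega$, polynomials $p_n$, and a bounded sequence $(\psi_n)$ in $L^2(\T)$ such that $F_n=p_nf$ satisfies
\[
|F_n(\infty)-F(\infty)|+\|F_n-F\|_\omega\to0,
\]
and $\sigma_{p_n}(J)\le\int_J(g+\psi_n)\,dm$ for every gap $J$.
\end{cor}

\begin{proof}
Choose an unbounded weight with $\sum_{J,L}|J|W(J,L)\omega(|L|)<\infty$. A weak-star convergent sequence in $\B$ is bounded and converges locally uniformly. It therefore converges in the norm $|F(\infty)|+\|F\|_\omega$. So every functional on $\B$ which is continuous in this norm is weak-star sequentially continuous. As $W^1_a$ is separable, it is weak-star continuous by the Krein--\v Smulian theorem. The Hahn--Banach theorem now provides the polynomials $p_n$.

Let $v_n(J)=\exp(\sigma_{p_n}(J)/|J|-g_J)$. For large $n$, Proposition \ref{prop:max} applies to a fixed multiple of $F_n$ and gives $\sum_J|J|v_n(J)\le C$. Take $\psi_n=\log^+v_n(J)$ on $J$, and use $(\log^+v)^2\le v$.
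\end{proof}

\subsection{Necessity of the Jensen inequality}

\begin{proof}[Proof of necessity in Theorem \ref{thm:cyclic}]
Let $f$ be cyclic, and apply Corollary \ref{cor:control} with $F=1$. Choose $\varepsilon_n\to0$ with $\varepsilon_n>\|F_n\|_\omega$. Lemma \ref{lem:upper}, applied to $F_n/\varepsilon_n$, gives $\limsup M_{F_n}(J)\le1$. That is, $\limsup\sigma_{p_n}(J)\le-\sigma_f(J)$ for each gap.

Let $\mathcal J$ be a finite family of gaps, and let $V$ be the union of the remaining gaps. By \eqref{eq:psub},
\[
-\log|f(\infty)|=\lim_n\log|p_n(\infty)|\le-\sum_{J\in\mathcal J}\sigma_f(J)+\int_V|g|\,dm+C|V|^{1/2}.
\]
Letting $\mathcal J$ exhaust the gaps gives \eqref{eq:jensen}.
\end{proof}

\subsection{Permanence of the mass on a barrier}

\begin{prop}\label{prop:perm}
Let $\Theta=BS_\mu$ with $\Theta(\infty)\ne0$, and let $K$ be a barrier for $\Theta$. Then $S_{\mu|_K}$ divides every $F\in[\Theta]\cap H^\infty$.
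\end{prop}

\begin{proof}
By adding a multiple of $\Theta$, we may assume that $F(\infty)\ne0$. Take $F_n$ and $\psi_n$ from Corollary \ref{cor:control}, and assume that $\psi_n\to\psi$ weakly in $L^2$. Let $\mu_F$ be the singular measure of $F$, and put
\[
d\Sigma_F=\log|F|\,d\xi-d\mu_F-\sum_{F(a)=0}2\pi\eta\,\delta_a.
\]
Define $\Sigma_{F_n}$ in the same way.

Let $U$ be a closed interval, possibly a point, with end-points in $K$ and $|U|<1/2$, and let $\varepsilon>0$ be small. Choose a smooth function $\varphi$ which equals $1$ on $U$ and decreases to $0$ over an interval of length $\varepsilon$ on each side. Choose a smooth function $0\le\chi\le1$ which equals $1$ on $[0,|U|+\varepsilon]$ and vanishes beyond $|U|+2\varepsilon$. Put $\Phi(a)=\varphi(\xi)\chi(\eta)$. Green's formula, applied to dilates, gives
\[
\int\Phi\,d\Sigma_F=-\int_{\eta>0}\log|F|\,\Delta(\eta\Phi)\,dA,
\]
and the same holds for $F_n$. Locally uniform convergence and \eqref{eq:L1} show that $\log|F_n|\to\log|F|$ in $L^1(dA)$ on the support of $\Phi$. Hence $\int\Phi\,d\Sigma_{F_n}\to\int\Phi\,d\Sigma_F$.

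The function $\varphi-1_U$ is an average of indicators of pairs of open intervals $L$ with $|L|\le\varepsilon$. Approximating $L$ from inside and using Lemma \ref{lem:upper}, we get
\[
\Sigma_{F_n}(Q_L)\le|L|\log\big(C\log^2(e/|L|)\big)\le C\sqrt\varepsilon.
\]
Since zeros contribute negatively, it follows that
\[
\int\Phi\,d\Sigma_{F_n}\le-\mu(U)+\sum_{J\subset U}\sigma_{p_n}(J)+C\sqrt\varepsilon
\le-\mu(U)+\int_U(g+\psi_n)\,dm+C\sqrt\varepsilon.
\]
Let $n\to\infty$ and then $\varepsilon\to0$. We obtain
\begin{equation}\label{eq:U}
\Sigma_F(U\times[0,|U|])\le-\mu(U)+\int_U(g+\psi)\,dm.
\end{equation}

Now let $K'\subset K$ be closed. Remove the $N$ longest gaps from the circle, and sum \eqref{eq:U} over the remaining components $U$ which meet $K'$. As $N\to\infty$, their lengths tend to $0$ and their union decreases to $K'$. Hence $\mu_F(K')\ge\mu(K')$. By regularity, $\mu_F\ge\mu|_K$.
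\end{proof}

\section{Construction of barriers}\label{sec:constr}

In this section $f$ is either a zero-free Bloch function, or an inner function $BS_\mu$ without zeros in $\{y>1\}\cup\{\infty\}$. We fix a weight $\omega$ and a dyadic grid. We require that no zero of $f$ lies above a grid point and that $\mu$ has no atom at a grid point. This excludes only countably many $t$. Dyadic intervals of length at most $1$ are also regarded as arcs.

For a bounded real function $G$ on $\T$, let $h$ be the outer function with $|h|=e^G$ on $\T$ and $h(\infty)>0$. Put
\[
\Psi(I)=\Psi_G(I)=M_{hf}(I)=M_f(I)\exp\Big(\frac1{|I|}\int_IG\,dm\Big).
\]
On dyadic intervals of length at least $1$, $\Psi$ is constant and equals $|(hf)(\infty)|$.

\subsection{Admissible functions}
Let $J$ be dyadic with $|J|<1$, and let $j\ge0$. Define $k_j$ as the least $k\ge0$ such that $J^{(j+k)}$ either contains all members of $\N_j(J)$ or has length at least $1$. Call $j$ \emph{good} if $k_j\le j/2$, and \emph{bad} otherwise. Note that $j=0$ is bad. Put
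\[
\beta(J)=1+\sum_{j\ \mathrm{bad}}k_j,\qquad
E(J)=\sum_{j\ \mathrm{good},\ 2^j|J|\le1}2^{-j}\max_{I\in\N_j(J)}\log^+\frac{\Psi(J)}{\Psi(I)}.
\]
The non-zero terms of $E(J)$ form the drop along a ladder. Fix the constant
\[
C_1=1+\sum_{j\ge1}4j\,2^{-j/2}\log(30j^2).
\]
We call $G$ \emph{admissible} if every dyadic $J$ with $|J|<1$ satisfies
\begin{align}
\Psi(J)&\le\Psi(\hat J)+\omega(|J|),\tag{a}\\
\Psi(J)\min\{1,E(J)\}&\le C_1\,\omega(|J|).\tag{b}
\end{align}
If $J'$ is the sibling of $J$, then $\Psi(\hat J)^2\le\Psi(J)\Psi(J')$ by \eqref{eq:subadd}. So (a), for both siblings, gives
\begin{equation}\label{eq:lip}
|\Psi(J)-\Psi(\hat J)|\le\omega(|J|).
\end{equation}

For $y\le1/2$, put $\beta_t(z)=\beta(J)$, where $J$ is the interval of the grid with parameter $t$ for which $x\in J$ and $|J|/2<y\le|J|$. For $y>1/2$, put $\beta_t(z)=1$. If $k_j>k$, then $J^{(j+k)}$ has length less than $1$, and $J^{(j)}$ is the first or last of its $2^k$ descendants of that length. For fixed $z$, this happens for a set of $t$ of measure at most $2^{1-k}$. Hence
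\begin{equation}\label{eq:Ebeta}
\int_0^1\beta_t(z)\,dt\le C\qquad\text{for every }z.
\end{equation}

\begin{lemma}\label{lem:grad}
If $G$ is admissible and $F=hf$, then $y|F'(z)|\le C\beta_t(z)\omega(y)$, with an absolute constant $C$. Moreover, with $c_L=c_L(P_z)$,
\begin{equation}\label{eq:modulus}
|F(z)|\le\sum_L|L|c_L\Psi(L).
\end{equation}
\end{lemma}

\begin{proof}
\proofpart{1}{A representation formula.}
Write $F=BF_0$ with $F_0$ zero-free. By \eqref{eq:expand}, each dilate of $F_0$ satisfies
\[
\log|F_{0,\varepsilon}(z)|=\sum_Lc_L\,\sigma_{F_{0,\varepsilon}}(L).
\]
For $|L|\le1$ we have $\sigma_{F_{0,\varepsilon}}(L)\le C|L|\log(e/|L|)$, where $C$ depends on $f$ and $G$ but not on $\varepsilon$. This follows from Lemma \ref{lem:upper} if $f$ is zero-free, and is trivial if $f$ is inner. The sum of $\sigma_{F_{0,\varepsilon}}(L)$ over the intervals of length $2^{-n}$ in one period is $\log|F_0(\infty)|$. So the sum of their absolute values is $O(1+n)$. By \eqref{eq:cL}, the tails of the series are uniformly small, and we may let $\varepsilon\to0$.

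For a zero $a$ of $B$, let $L(a)$ be the smallest dyadic interval with $a\in Q_{L(a)}$. Taking the zeros into account, we get
\begin{equation}\label{eq:rep}
\log|F(z)|=\sum_L|L|c_L\log\Psi(L)-\sum_{B(a)=0}\Big(\mathcal G(z,a)-2\pi\eta\inf_{Q_{L(a)}}P_z\Big).
\end{equation}
By \eqref{eq:green}, the terms of the last sum are non-negative. So \eqref{eq:modulus} follows from \eqref{eq:cL} and Jensen's inequality.

Fix a dyadic $J$ with $|J|<1$. Let $\Omega$ be the set of points within hyperbolic distance $1$ of the top half of $Q_J$. For $z\in\Omega$, put
\[
b_L=\log\frac{\Psi(L)}{\Psi(J)},\qquad X=\sum_L\pi_z(L)|b_L|.
\]
Let $L_\pm$ be the halves of $L$. The number of zeros with $L(a)=L$ is at most $\frac1\pi(\frac12b_{L_+}+\frac12b_{L_-}-b_L)$. Thus, if $X$ is smaller than a suitable absolute constant, there are no zeros within distance $1$ of $z$. In that case \eqref{eq:green} shows that each term of the last sum in \eqref{eq:rep} is at most $C\pi_z(L(a))$. Since $\pi_z(L_\pm)$ is comparable to $\pi_z(L)$, we conclude that
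\begin{equation}\label{eq:X}
\big|\log|F(z)|-\log\Psi(J)\big|\le CX\qquad\text{whenever $X$ is small enough.}
\end{equation}

\proofpart{2}{Estimating the series.}
Write $\omega=\omega(|J|)$, $\beta=\beta(J)$ and $\delta=\beta\omega/\Psi(J)$. Let $L$ be contained in a member of $\N_j(J)$, with $|L|=2^{j-i}|J|$. Go from $J$ up to $J^{(j+k_j)}$, and from $L$ up to its ancestor of the same length. These two ancestors have the same value of $\Psi$. By \eqref{eq:lip} and \eqref{eq:weight},
\begin{equation}\label{eq:path}
|\Psi(L)-\Psi(J)|\le2(1+i)(i+j+2k_j)\,\omega\lesssim(1+i+j)^2\beta\omega,
\end{equation}
because $k_j\le j/2+\beta$. Together with \eqref{eq:modulus}, \eqref{eq:cL} and \eqref{eq:type}, this gives $|F|\le\Psi(J)+C\beta\omega$ on $\Omega$. For any fixed $\delta_0>0$, Cauchy's estimate therefore settles the case $\delta\ge\delta_0$.

Suppose that $\delta<\delta_0$, where $\delta_0$ is a small absolute constant. By \eqref{eq:path}, $b_L^+\lesssim(1+i+j)^2\delta$. For $I\in\N_j(J)$, the average of $b_L$ over the dyadic $L\subset I$ of length $2^{-i}|I|$ is at least $b_I$, by \eqref{eq:subadd}. Hence the average of $|b_L|$ is at most $b_I^-+C(1+i+j)^2\delta$. By \eqref{eq:type},
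\[
X\lesssim\delta+\sum_{j\ge0}2^{-j}\max_{I\in\N_j(J)}b_I^-.
\]
We split this sum into three parts.
\begin{itemize}
\item If $j$ is bad, then $j<2k_j\le2\beta$. So \eqref{eq:path} gives $|\Psi(I)-\Psi(J)|\le8\beta\omega$, and $b_I^-\le16\delta$.
\item The good $j$ with $2^j|J|\le1$ contribute $E(J)$. Since $\Psi(J)>C_1\omega$, condition (b) gives $E(J)\le C_1\delta$.
\item The terms with $2^j|J|>1$ sum to the term with $2^j|J|=1$, which is part of $E(J)$.
\end{itemize}
Thus $X\lesssim\delta$ throughout $\Omega$. By \eqref{eq:X}, $\big|\log|F|-\log\Psi(J)\big|\lesssim\delta$ on $\Omega$. The gradient estimate for harmonic functions now gives $y|F'|\lesssim\Psi(J)\delta=\beta\omega$ on the top half of $Q_J$.

This proves the estimate for $y\le1/2$. In particular $|F'|\le C$ on the line $y=1/2$. The case $y>1/2$ follows from the maximum principle in the disc.
\end{proof}

\subsection{An extremal problem}

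\begin{prop}\label{prop:constr}
Let $n\ge1$, and suppose that $\omega$ is unbounded and $\omega(2^{-n})=1$. There are an admissible function $G$ and a barrier $K$ for $f$, whose gaps $J$ are dyadic arcs of length at most $2^{-n}$, such that
\begin{equation}\label{eq:twosided}
-\sum_{J\subset I}\sigma_f(J)-\frac{|I|}n\le\int_IG\,dm\le-\sigma_f(I)
\end{equation}
for every dyadic arc $I$ of length $2^{-n}$. If $f$ is inner, we may take $G\ge0$.
\end{prop}

\begin{proof}
\proofpart{1}{The finite problem.}
By Lemma \ref{lem:drop}, applied to a multiple of $f$ with the weight $1$, the constant function $-A_0$ is admissible if $A_0$ is large. For (a), use the ladder $\{\hat J\}$. Increasing $A_0$, we may also assume that this function satisfies
\begin{equation}
\Psi(I)\le1\qquad\text{for every dyadic arc $I$ of length }2^{-n}.\tag{c}
\end{equation}
If $f$ is inner, then $M_f\le1$ and we take $A_0=0$. By \eqref{eq:subadd}, (c) implies $\Psi\le1$ on all longer dyadic intervals. So (a) and (b) hold automatically for $|J|\ge2^{-n}$.

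Let $A\ge1$ and $N>n$ be integers. Consider the functions $-A_0\le G\le A$ which are constant on dyadic arcs of length $2^{-N}$, satisfy (c), and satisfy (a) and (b) for $|J|\ge2^{-N}$. They form a non-empty compact set. Let $G=G^{A,N}$ maximize $\int G\,dm$ over this set.

Call $J$ \emph{tight} if either $|J|=2^{-n}$ and equality holds in (c), or $2^{-N}\le|J|<2^{-n}$ and equality holds in (a) or (b). The maximal tight arcs are called \emph{stopping arcs}. Each of them satisfies
\begin{equation}\label{eq:high}
\Psi(J)\ge\omega(|J|).
\end{equation}
An arc of length $2^{-N}$ contained in no stopping arc is called \emph{free}. The stopping arcs and the free arcs partition the circle, up to a finite set.

We have $G=A$ on every free arc $L$. Otherwise, increase $G$ slightly on $L$. The constraints at arcs $J\supset L$ with $|J|\le2^{-n}$ are strict, so they persist. For $J$ disjoint from $L$, the value $\Psi(J)$ is unchanged and no value of $\Psi$ decreases, so these constraints persist as well. This contradicts maximality.

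\proofpart{2}{Ladders over stopping arcs.}
Call a dyadic arc of length at least $2^{-N}$ \emph{visible} if it is not properly contained in a stopping arc. A visible arc is a union of stopping arcs and free arcs, up to a finite set. We claim that every stopping arc $J$ with $|J|<2^{-n}$ has a ladder $\Lambda_J$ of visible arcs with
\begin{equation}\label{eq:stopladder}
D(\Psi;J,\Lambda_J)\ge\frac{\omega(|J|)}{2\Psi(J)}.
\end{equation}
Write $\omega=\omega(|J|)$. If equality holds in (a), take $\Lambda_J=\{\hat J\}$. If equality holds in (b), then $E(J)\ge C_1\omega/\Psi(J)$. Take the ladder which gives $E(J)$ and discard its invisible arcs. It suffices to show that this loses at most $(C_1-1)\omega/\Psi(J)$.

Let $I\in\N_j(J)$ be discarded. Then $j\ge1$ is good, and $I$ is properly contained in a stopping arc $L$, which must be disjoint from $J$. The arc $J^{(j+k_j)}$ contains both $I$ and $J$, so it contains $L$. Hence $|L|\le2^{j/2}|I|$. By \eqref{eq:lip}, every dyadic $L'\subset L$ with $|L'|=|I|$ satisfies
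\[
|\Psi(L')-\Psi(J)|\le2j\omega.
\]
If $\Psi(J)\ge4j\omega$, this gives $\log(\Psi(J)/\Psi(I))\le4j\omega/\Psi(J)$. If $\Psi(J)<4j\omega$, then $\Psi(L')\le6j\omega$ for all these $L'$, so \eqref{eq:subadd} yields
\[
|I|\log\frac{6j\omega}{\Psi(I)}\le|L|\log\frac{6j\omega}{\Psi(L)}.
\]
Here $\Psi(L)\ge\omega(|L|)\ge\omega/(5j)$, by \eqref{eq:high} and \eqref{eq:weight}. In both cases,
\[
2^{-j}\log\frac{\Psi(J)}{\Psi(I)}\le4j\,2^{-j/2}\log(30j^2)\frac\omega{\Psi(J)}.
\]
Summing over $j$ proves the claim, by the choice of $C_1$.

\proofpart{3}{The extremal function is large on small visible arcs.}
We show that there is $\varepsilon\in(0,1)$ with the following property. For each $R\ge2$ there is $\delta_R>0$ such that, whenever $e^A\ge3R$,
\begin{equation}\label{eq:large}
\frac1{|I|}\int_IG^{A,N}dm\ge\log(\varepsilon R)\qquad\text{for all visible $I$ with }|I|<\delta_R.
\end{equation}
Neither $\varepsilon$ nor $\delta_R$ depends on $A$ or $N$.

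In the disc variable $\zeta$, let
\[
p(\zeta)=1+c_r\log\log\frac{2e}{1-r\zeta},\qquad0<r<1,
\]
where $c_r>0$ is determined by $p(1)=2R$. Then $\Re p\ge1$, and $c_r\to0$ as $r\to1$. Fix $r$ so close to $1$ that $c_r\le1$, that $|p|\le3R$ everywhere, and that $|p|\le2$ wherever $\omega\le R$. Then $|p|\le3\omega$, and
\[
(1-|\zeta|)|p'(\zeta)|\log\frac{2e}{1-|\zeta|}\le1.
\]
As $|f(\zeta)|\lesssim\log(2e/(1-|\zeta|))$, the seminorm $\|pf\|_\omega$ is bounded by a constant depending only on $f$. Also $1\le|p(0)|\le2$. The same holds for all rotations of $p$. By Lemmas \ref{lem:upper} and \ref{lem:drop}, there is $\varepsilon\in(0,1)$, independent of $R$ and of the rotation, such that $F=\varepsilon pf$ satisfies
\begin{equation}\label{eq:sub}
M_F(I)\le1\ \text{ if }|I|=2^{-n},\qquad M_F(J)\min\{1,D(M_F;J,\Lambda)\}\le\tfrac12\omega(|J|)
\end{equation}
for all $J$ and $\Lambda$.

Put $v=M_F/\Psi$, and let $v_0$ be its maximum over the stopping arcs and the free arcs. Since $p$ has no zeros, the value of $v$ on a visible arc is a geometric mean of these values. So it is at most $v_0$.

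Suppose that $v_0>1$. We have $v\le1$ on free arcs, because $|p|\le e^A$. We also have $v\le1$ on stopping arcs of length $2^{-n}$, by \eqref{eq:sub}. So $v_0$ is attained at a shorter stopping arc $J$. Then
\[
M_F(J)>\Psi(J),\qquad D(M_F;J,\Lambda_J)\ge D(\Psi;J,\Lambda_J).
\]
By \eqref{eq:high} and \eqref{eq:stopladder}, this contradicts \eqref{eq:sub}. Thus $v\le1$ on all visible arcs. As $|p|\ge R$ on an arc around $1$, a suitable rotation gives \eqref{eq:large}.

\proofpart{4}{Passing to the limit.}
For fixed $A$, let $G^A$ be a weak-star limit point in $L^\infty$ of $G^{A,N}$ as $N\to\infty$. Each constraint involves finitely many averages, so $G^A$ is admissible and satisfies (c). Choose $N(A)\ge A$ so that the integrals of $G^A$ and $G^{A,N(A)}$ over any dyadic arc of length at least $2^{-A}$ differ by at most $1/A$.

These integrals are bounded uniformly in $A$, by (c) and the lower bound $-A_0$. By a diagonal argument, there is a sequence $A\to\infty$ along which the following holds for every dyadic arc $I$. The integrals converge to a limit $\gamma(I)$. Whether $I$ is a stopping arc for $G^{A,N(A)}$ is eventually independent of $A$, and so is the ladder $\Lambda_I$ when it is defined.

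Let $\mathcal J$ be the family of arcs which are eventually stopping arcs. They are disjoint, and they are the gaps of the closed set $K=\T\setminus\bigcup_{J\in\mathcal J}J$. A dyadic arc is eventually visible exactly when it is not properly contained in a member of $\mathcal J$. Such arcs have their end-points in $K$. By \eqref{eq:large}, $\gamma(I)/|I|\to+\infty$ as $|I|\to0$ through such arcs.

In each generation, these arcs cover $K$ up to a finite set. The function $\gamma(I)+A_0|I|$ is non-negative, finite and finitely additive. Hence $|K|=0$. Define $g=\gamma(J)/|J|$ on each $J\in\mathcal J$. The same positivity shows that $g\in L^1$, and that
\[
\int_Ig\,dm\le\gamma(I)
\]
for every eventually visible $I$, with equality for $I\in\mathcal J$.

So if we form $\Psi$ with $g$, it equals the limiting value on each gap and is at most the limiting value on each ladder arc. Thus \eqref{eq:high} and \eqref{eq:stopladder} remain true. Since $\omega$ is unbounded and $g_J\to+\infty$, the set $K$ is a barrier for $f$.

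Finally, \eqref{eq:high} gives $\gamma(J)\ge-\sigma_f(J)$ for each gap. Hence $\gamma(I)\ge-\sum_{J\subset I}\sigma_f(J)$ when $|I|=2^{-n}$. The function $G=G^A$, for a large $A$ in our sequence, satisfies \eqref{eq:twosided}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:end}

\subsection{Choosing the weight and the grid}
Let $f$ be as in Section \ref{sec:constr}. The functions in Lemma \ref{lem:grad} need not belong to $\B$, but for a suitable grid this does no harm.

\begin{lemma}\label{lem:limit}
There are an unbounded weight $\omega$ and a grid with the following property. Let $G_n$ be admissible, with outer functions $h_n$. If $h_nf$ converges locally uniformly to a function $F\in\B$, then $F\in[f]$.
\end{lemma}

\begin{proof}
Since $W^1_a$ is separable, $[f]$ is the intersection of the kernels of countably many weak-star continuous functionals $\ell_k$. By the Littlewood--Paley formula,
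\[
\ell_k(F)=e_kF(\infty)+\int_{0<x<1,\ y>0}yF'(z)\varphi_k(z)\,dA(z),
\]
with constants $e_k$ and integrable functions $\varphi_k$. We use this formula whenever the integral converges. Put $\varphi=\sum_k2^{-k}|\varphi_k|/(1+\|\varphi_k\|_{L^1})$, and choose an unbounded weight with $\int\omega(y)\varphi\,dA<\infty$. Let
\[
\beta_t^*(z)=\sum_{i\ge0}2^{-i}\beta_t(x+\mathrm i2^iy),\qquad \mathrm i=\sqrt{-1}.
\]
By \eqref{eq:Ebeta} and Fubini's theorem, $\int\beta_t^*\omega\varphi\,dA<\infty$ for almost every $t$. Fix such a $t$ outside the countable set excluded in Section \ref{sec:constr}.

Let $G$ be admissible. The function $h_\varepsilon$ is holomorphic near $\overline\D$, so $h_\varepsilon f\in[f]$. We have
\[
(h_\varepsilon f)'=(hf)_\varepsilon'+h_\varepsilon(f'-f_\varepsilon')+h_\varepsilon'(f-f_\varepsilon).
\]
By Lemma \ref{lem:grad}, $y|(hf)_\varepsilon'|\lesssim\beta_t^*\omega$. The other two terms, multiplied by $y$, are bounded uniformly in $\varepsilon$. For the last one, use
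\[
y|h_\varepsilon'||f-f_\varepsilon|\lesssim\|h\|_\infty\frac y{y+\varepsilon}\log\frac{y+\varepsilon}y.
\]
Dominated convergence gives $\ell_k(hf)=0$ for all $k$. In particular, $\ell_k(h_nf)=0$. The constant in Lemma \ref{lem:grad} is absolute, so a second use of dominated convergence gives $\ell_k(F)=0$.
\end{proof}

Fix this weight and grid. For each $n$, apply Proposition \ref{prop:constr} with the weight
\[
\omega_n=\max\{1,\omega/\omega(2^{-n})\}\le\omega.
\]
We obtain barriers $K_n$, and functions $G_n$ which are admissible for $\omega$ and satisfy \eqref{eq:twosided}. Let $h_n$ be their outer functions.

\subsection{Cyclic vectors}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:cyclic}]
We may assume that $f(\infty)>0$. Put $F_n=h_nf$. Summing the first inequality in \eqref{eq:twosided} over $I$ and applying \eqref{eq:jensen} to $K_n$, we get
\[
\log F_n(\infty)\ge\log f(\infty)-\sum_J\sigma_f(J)-\frac1n\ge-\frac1n.
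\]
The second inequality gives $\Psi_{G_n}(L)\le1$ for dyadic $L$ with $|L|\ge2^{-n}$. For shorter $L$, \eqref{eq:lip} and \eqref{eq:weight} give $\Psi_{G_n}(L)\lesssim\log^2(e/|L|)$. By \eqref{eq:modulus} and \eqref{eq:cL}, $\limsup|F_n|\le1$ locally uniformly. Montel's theorem and the maximum principle now show that $F_n\to1$. By Lemma \ref{lem:limit}, $1\in[f]$, and so $f$ is cyclic.
\end{proof}

\subsection{Inner functions}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Write $\Theta=B_0\Theta_1$, where the finite Blaschke product $B_0$ contains the zeros in $\{y>1\}\cup\{\infty\}$. The functions $\Theta$ and $\Theta_1$ have the same barriers, and $B_0[\Theta_1]\subset[\Theta]\subset[\Theta_1]$. Also, $B$ divides every bounded function in $[\Theta]$. We may therefore assume that $B_0=1$. Proposition \ref{prop:perm} then gives $[\Theta]\cap H^\infty\subset\theta H^\infty$.

For the converse, apply the construction above to $f=\Theta$. By the definition of $\mu_P$, we have $\mu|_{K_n}\le\mu_P$. So \eqref{eq:twosided} gives
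\[
(\mu-\mu_P)(I)-\frac{|I|}n\le\int_IG_n\,dm\le\mu(I)+\sum_{a\in Q_I,\ B(a)=0}2\pi\eta
\]
for dyadic $I$ of length $2^{-n}$. By the Blaschke condition, the sum of the last terms over all such $I$ tends to $0$. Hence a subsequence of the positive measures $G_n\,dm$ converges weak-star to a measure $\nu$ with $\mu-\mu_P\le\nu\le\mu$.

Along this subsequence, $h_n\Theta\to BS_{\mu-\nu}$ locally uniformly. By Lemma \ref{lem:limit}, $BS_{\mu-\nu}\in[\Theta]$, and this function divides $\theta$. For any bounded function $\phi$ we have $\phi H^\infty\subset[\phi]$, by bounded pointwise approximation with polynomials. It follows that $\theta H^\infty\subset[\Theta]$ and $\Theta\in[\theta]$. This proves the theorem.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The effect of zeros}

\begin{proof}[Proof of Corollary \ref{cor:blaschke}]
Choose closed null sets $K_k$ whose union carries $\mu$. Above the midpoint of each gap $I$ of $K_k$, place a zero at height $3|I|/4$. Omit finitely many gaps of each $K_k$, so that the remaining heights sum to at most $2^{-k}$. Let $B$ be the Blaschke product with all these zeros, and put $\Theta=BS_\mu$.

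Fix $k$, and let $K$ be the union of $K_k$ and the midpoints of its gaps. Choose $\lambda_I\ge0$ with $\lambda_I\to\infty$ as $|I|\to0$ and $\sum|I|\lambda_I<\infty$. On each half $J$ of $I$, put
\[
g_J=\lambda_I-\sigma_\Theta(J)/|J|\ge\lambda_I.
\]
Then $g\in L^1$ and $\Psi(J)=e^{\lambda_I}$. If there is a zero above the midpoint of $I$, then $\log\Psi(I)\le\lambda_I-3\pi/2$. The ladder $\{I\}$ then has drop at least $3\pi/4>1/\Psi(J)$. Thus $K$ is a barrier for $\Theta$. Hence $\mu_P=\mu$, and Theorem \ref{thm:inner} applies.
\end{proof}

\subsection{Model spaces}

\begin{proof}[Proof of Corollary \ref{cor:model}]
The space $Y=K^1_\Theta\cap W^1_a$ is the pre-annihilator of $[\Theta]$. It is therefore invariant under the backward shift. By Aleksandrov's theorem, every proper closed subspace of $H^1$ which is invariant under the backward shift equals $K^1_\phi$ for some inner function $\phi$, see \cite[Chapter 5]{CR}. Let $K^1_\phi$ be the closure of $Y$.

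Since $[\Theta]=[\theta]$, we have $Y\subset K^1_\theta$, and so $K^1_\phi\subset K^1_\theta$. On the other hand, $\phi$ annihilates $Y$. Thus $\phi\in[\Theta]\cap H^\infty=\theta H^\infty$, which gives $K^1_\theta\subset K^1_\phi$.
\end{proof}

\subsection{Smooth measures}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
We may assume that $c\le1/2$. Let $K$ satisfy \eqref{eq:loglog}. By \cite[Theorem 1.3]{LN}, applied with the majorant $\log^{-2}(e^4/t)$, the function $S_{\mu|_K}$ has the permanence property. So $S_\mu$ is not cyclic if $\mu(K)>0$.

For the converse, by Theorem \ref{thm:inner} it suffices to show that every barrier $K$ for $S_\mu$ satisfies \eqref{eq:loglog}. In the disc variable, the smoothness of $\mu$ gives
\[
(1-|\zeta|)|S_\mu'(\zeta)|\lesssim\log^{-c}\frac e{1-|\zeta|},
\]
see \cite[Lemma 4]{AFS}. Given a gap $J$ with midpoint $\zeta_J$, let
\[
p(\zeta)=\Big(\log\frac{2e}{1-(1-|J|)\overline{\zeta_J}\zeta}\Big)^c.
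\]
The functions $pS_\mu$ are bounded in $\B$ uniformly in $J$, and they all have the same non-zero value at the origin. Proposition \ref{prop:max}, with $\omega\equiv1$, gives $\sigma_p(J)/|J|\le g_J+C$. Hence $c\log\log(e/|J|)\le g_J+C$. Since $g\in L^1$, \eqref{eq:loglog} follows.

Finally, let $c=1/2$ and let $K$ satisfy \eqref{eq:loglog}. Let $X_n$ equal $\mu(I)/|I|$ on each half-open dyadic arc $I$ of length $2^{-n}$. This is a martingale with increments $O(n^{-1/2})$, so $\|X_n\|_{L^2}^2\lesssim\log n$ for $n\ge2$. Let $V_n$ be the union of those arcs of length $2^{-n}$ which meet $K$. By \eqref{eq:loglog}, the function $\log\log(e/\dist(\cdot,K))$ is integrable, and hence $|V_n|\log n\to0$. Therefore
\[
\mu(K)\le\int_{V_n}X_n\,dm\lesssim(|V_n|\log n)^{1/2}\to0,
\]
and $S_\mu$ is cyclic.
\end{proof}

\end{document}
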